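\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\botoplus}{\overset{\bot}{\oplus}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Products of involutions in symplectic groups over infinite fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s$ be a symplectic form of dimension $n>2$ over an infinite field of characteristic not $2$.
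De Seguins Pazzis has shown that four involutions suffice to factor any element of $\Sp(s)$ when $4$ divides $n$,
that five suffice otherwise, and that some elements require at least four.

We give a short, self-contained proof of this theorem. It uses no classification of conjugacy classes and no
characterization of the products of two involutions. The four-factor bound comes from one induction that starts in
dimension $0$, and the lower bound is witnessed by a transvection.
\end{abstract}

\section{Introduction}

\subsection{The problem}

An \textbf{involution} of a group is an element whose square is the identity (the identity itself is allowed).
A product of $k$ involutions is called \textbf{$k$-reflectional}. In characteristic not $2$, two involutions are enough to
factor any element of an orthogonal group \cite{Wonenburger}, and four are enough for any matrix with determinant $\pm 1$ \cite{GHR}.

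We consider the same question in the group $\Sp(s)$ of a symplectic form $s$ on an $n$-dimensional vector space $V$, over a field
$\F$ of characteristic not $2$. One has to take $n>2$, as $\SL_2(\F)$ has no involution besides $\pm I_2$.
The bound of four factors was obtained by de La Cruz \cite{dLC} over the complex numbers, by Awa and de La Cruz \cite{Awa}
in real dimension $4$, and by Ellers and Villa \cite{EllersVilla} when $4$ divides $n$ and $-1$ is a square in $\F$.
De Seguins Pazzis then treated all infinite fields in \cite{dSP1}, and finite fields in \cite{dSP2}.
For the real and complex fields, see also Lim, Lu and Ye \cite{LLY}, who state decompositions into four involutions of prescribed trace.

The proof in \cite{dSP1} relies on the description of the indecomposable symplectic transformations \cite{Wall},
on Nielsen's characterization of the $2$-reflectional ones (see \cite{dSPtwo}), and on a theorem of Stenzel on
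skew-selfadjoint operators. It handles dimension $4$ separately, and it obtains the lower bound from an induction with six cases of Jordan structure.
Our purpose is to show that none of this is needed.

\subsection{Main result}

We shall prove the following statement, which is the main theorem of \cite{dSP1}.

\begin{theo}\label{theo:main}
Let $\F$ be an infinite field of characteristic not $2$, and $s$ be a symplectic form of dimension $n>2$ over $\F$.
\begin{enumerate}[(a)]
\item If $n \equiv 0 \pmod 4$, then all the elements of $\Sp(s)$ are $4$-reflectional.
\item If $n \equiv 2 \pmod 4$, then all the elements of $\Sp(s)$ are $5$-reflectional.
\item In both cases, some element of $\Sp(s)$ is not $3$-reflectional.
\end{enumerate}
\end{theo}

Only elementary linear algebra is used, and no proof below depends on a cited result.
We do not address finite fields (except for point (c)), nor the question of whether five can be lowered to four in point (b).

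\subsection{Strategy, and structure of the article}

Section \ref{section:basics} gathers the basic facts and two families of short products of involutions.
In Section \ref{section:compression}, we show that any $u \in \Sp(s)$ with $u^2 \neq \id$ sends two non-zero vectors, lying in
orthogonal regular planes, into their respective planes. In Section \ref{section:induction}, we multiply $u$ by a $2$-reflectional element
so as to turn these vectors into eigenvectors for one and the same eigenvalue. This splits off a $2$-reflectional summand of dimension $4$, proves (a), and reduces
(b) to the case $n=6$. That case is settled in Section \ref{section:six}, and (c) is proved in Section \ref{section:example}.

Several ideas are borrowed from \cite{dSP1}: the induction by steps of four, the pulling back of a totally singular subspace together with
the residual map on a complement, and Lemma \ref{lemma:split} (compare corollary 2.7 there). So is the plan, in dimension $6$, of matching a Lagrangian with its image
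under a $2$-reflectional element so as to leave a $3$-reflectional factor (section 6 there).
Factors with two double eigenvalues appear in section 5 of \cite{dSP1}, for one special case in dimension $4$.
Prescribing the eigenvalues of two factors one vector at a time is the method of Sourour \cite{Sourour}, which was extended to groups of Lie type
by Ellers and Gordeev (see \cite{EG}); a related theorem of Nielsen on products of cyclic symplectic classes is quoted in \cite{LWZ}.

Three changes account for the simplification. First, the induction splits four factors as $2+2$ rather than $1+3$, and it accepts an eigenvector as one of its two vectors,
so that involutions are the only exceptions. Second, a greedy construction replaces the normal forms in dimension $6$.
Third, the lower bound is tested on a transvection.

\section{Basic facts on symplectic transformations}\label{section:basics}

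\subsection{Notation and reminders}

From now on, $\F$ is infinite with characteristic not $2$, and orthogonality refers to $s$.
A subspace $U$ is \textbf{regular} if $V=U \oplus U^\bot$, \textbf{totally singular} if $U \subseteq U^\bot$, and a
\textbf{Lagrangian} if $U=U^\bot$. Two Lagrangians are \textbf{transverse} if their sum is $V$.
The symplectic group of a regular plane $P$ is $\SL(P)$. We write $u_U$ for the restriction of $u$ to a stable subspace $U$.

For $k \geq 1$, the property of being $k$-reflectional is preserved by isometries, by orthogonal direct sums and by multiplication with $-\id$,
and it implies that of being $(k+1)$-reflectional. We will also use three standard facts.

\begin{enumerate}[(A)]
\item Let $(\calL,\calL')$ and $(\calM,\calM')$ be pairs of transverse Lagrangians. As $s$ identifies $\calL'$ and $\calM'$ with the duals of $\calL$ and $\calM$,
each linear bijection $\calL \to \calM$ extends uniquely to an element of $\Sp(s)$ that maps $\calL'$ onto $\calM'$.
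In particular, the elements that stabilize both $\calL$ and $\calL'$ form a group that is isomorphic to $\GL(\calL)$ by restriction.
Such an element $u$ is therefore $k$-reflectional whenever $u_\calL$ is $k$-reflectional in $\GL(\calL)$.

\item For $u \in \Sp(s)$, set $Q_u(x):=s(x,u(x))$. Then
$$Q_u(x+y)-Q_u(x)-Q_u(y)=s\bigl(x,(u-u^{-1})(y)\bigr).$$
Hence, if $Q_u$ vanishes on a subspace $Y$, then $u-u^{-1}$ maps $Y$ into $Y^\bot$. In particular, $u$ is an involution if $Q_u=0$.

\item Eigenvectors of $u \in \Sp(s)$ for eigenvalues $a$ and $a'$ are orthogonal unless $aa'=1$.
In particular, the eigenspaces of an involution are mutually orthogonal and regular.
\end{enumerate}

\subsection{A splitting lemma}

\begin{lemma}\label{lemma:split}
Let $u \in \Sp(s)$ stabilize a totally singular subspace $W$. Assume that $u_W$ is diagonalisable, with set of eigenvalues $\Lambda$,
and that no $a^{-1}$ with $a \in \Lambda$ is an eigenvalue of $u_{W^\bot}$. Set $W':=\sum_{a \in \Lambda} \Ker(u-a^{-1}\id)$.

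Then $U:=W \oplus W'$ is regular, with $W$ and $W'$ as transverse Lagrangians. Moreover $u=u_U \botoplus u_{U^\bot}$, and
$u_{U^\bot}$ is isometric to the transformation induced by $u$ on $W^\bot/W$.
\end{lemma}

\begin{proof}
Set $p:=\prod_{a \in \Lambda}(t-a^{-1})$, so that $W'=\Ker p(u)$. For $x \in W$ and $y \in V$, we have
$s(x,p(u)(y))=s(p(u^{-1})(x),y)=0$. Thus $p(u)$ maps $V$ into $W^\bot$, and by assumption it is bijective on $W^\bot$.
Hence $V=W^\bot \oplus W'$, which means that $s$ pairs $W$ perfectly with $W'$.
Since $W \subseteq W^\bot$, the assumption also gives $aa' \neq 1$ for all $a,a'$ in $\Lambda$, and so $W'$ is totally singular by (C).
This proves the first claim. The second one holds because $U$ is stable under $u$ and $W^\bot=W \oplus U^\bot$.
\end{proof}

\subsection{Some products of two or three involutions}

\begin{lemma}\label{lemma:two}
Let $n=4$ and $\lambda \in \F \setminus \{0,1,-1\}$. Every $u \in \Sp(s)$ that is annihilated by $(t-\lambda)(t-\lambda^{-1})$ is $2$-reflectional.
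\end{lemma}

\begin{proof}
By (C), the eigenspaces of $u$ are transverse Lagrangians. Take a basis $(e_1,e_2)$ of the one for $\lambda$, and the dual basis $(f_1,f_2)$ of the other.
Then $\Vect(e_1,f_2)$ and $\Vect(f_1,e_2)$ are also transverse Lagrangians that are stable under $u$. On the former, $u$ has the matrix
$$\begin{bmatrix} \lambda & 0 \\ 0 & \lambda^{-1} \end{bmatrix}
=\begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}\begin{bmatrix} 0 & \lambda^{-1} \\ \lambda & 0 \end{bmatrix},$$
a product of two involutions. We conclude by (A).
\end{proof}

The next lemma rests on a classical factorization of companion matrices (see e.g.\ \cite{AVY}).

\begin{lemma}\label{lemma:three}
Let $n=6$, and let $u \in \Sp(s)$ stabilize a Lagrangian $\calL$. Assume that $u_\calL$ has three distinct eigenvalues $a_1,a_2,a_3$ in $\F \setminus \{1,-1\}$,
with $a_1a_2a_3=-1$. Then $u$ is $3$-reflectional.
\end{lemma}

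\begin{proof}
The assumptions give $a_ka_l \neq 1$ for all $k,l$. Hence, by Lemma \ref{lemma:split}, $u$ stabilizes a Lagrangian that is transverse to $\calL$.
Having distinct eigenvalues and determinant $-1$, the map $u_\calL$ is represented by a companion matrix
$$\begin{bmatrix} 0 & 0 & -1 \\ 1 & 0 & p \\ 0 & 1 & q \end{bmatrix}
=\begin{bmatrix} -1 & 0 & 0 \\ p & 1 & 0 \\ q & 0 & 1 \end{bmatrix}
\begin{bmatrix} 0 & 0 & 1 \\ 1 & 0 & 0 \\ 0 & 1 & 0 \end{bmatrix}.$$
The first factor is an involution, and the second one is the product of two transposition matrices. We conclude by (A).
\end{proof}

\section{The compression technique}\label{section:compression}

\subsection{Compressing a symplectic transformation}

Let $u \in \Sp(s)$, and let $U$ be a regular subspace. The \textbf{compression} of $u$ to $U^\bot$ is the endomorphism $u'$ of $U^\bot$
that takes $z$ to the component of $u(z)$ in $U^\bot$ along $U$. Clearly $s(z,u'(z))=Q_u(z)$ for all $z \in U^\bot$.

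\begin{lemma}\label{lemma:compression}
Assume that $U$ has a Lagrangian $W$ such that $u(W) \subseteq U$. Then $u'$ is symplectic, and $u(z)-u'(z) \in u(W)$ for all $z \in U^\bot$.
\end{lemma}

\begin{proof}
Let $z \in U^\bot$. Both $u(z)$ and $u'(z)$ are orthogonal to $u(W)$, and their difference lies in $U$. As $u(W)$ is a Lagrangian of $U$, this difference lies in $u(W)$.
Since $u(W)$ is totally singular and orthogonal to $U^\bot$, it follows that $s(u'(y),u'(z))=s(u(y),u(z))=s(y,z)$ for all $y,z$ in $U^\bot$.
\end{proof}

\subsection{Finding two good planes}

\begin{lemma}\label{lemma:planes}
Let $n \geq 4$, and let $u \in \Sp(s)$ satisfy $u^2 \neq \id$. Then there are mutually orthogonal regular planes $P_1,P_2$ and non-zero vectors $x_k \in P_k$ such that
$u(x_k) \in P_k$ for $k=1,2$, and $x_1$ is not an eigenvector of $u$.
\end{lemma}

\begin{proof}
By (B), there is a vector $x_1$ with $Q_u(x_1) \neq 0$. Then $P_1:=\Vect(x_1,u(x_1))$ is a regular plane. Let $u'$ be the compression of $u$ to $V':=P_1^\bot$.
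By Lemma \ref{lemma:compression}, $u'$ is symplectic and $u-u'$ maps $V'$ into the line $\F u(x_1)$. Hence $u$ and $u'$ agree on a hyperplane $Y$ of $V'$,
which we write $Y=V' \cap z^\bot$ with $z \in V' \setminus \{0\}$.

If some $x_2 \in Y$ has $Q_u(x_2) \neq 0$, we take $P_2:=\Vect(x_2,u(x_2)) \subseteq V'$.

Assume now that $Q_u$ vanishes on $Y$. It suffices to find an eigenvector $x_2$ of $u'$ in $Y$, as any regular plane $P_2 \subseteq V'$ through $x_2$ will then do.
We have $z \in Y$, so $s(z,u'(z))=0$, that is $u'(z) \in Y$. By (B), applied in $V'$, the map $D:=u'-(u')^{-1}$ sends $Y$ into $\F z$.
Thus $D(z)=\beta z$ for some $\beta \in \F$, and
$$\beta\, u'(z)=D(u'(z)) \in \F z.$$
If $z$ is an eigenvector of $u'$, we take $x_2:=z$. Otherwise $\beta=0$, so $(u')^2(z)=z$, and $x_2:=z+u'(z)$ is a non-zero vector of $Y$ that is fixed by $u'$.
\end{proof}

\section{The induction by steps of four}\label{section:induction}

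\begin{prop}\label{prop:induction}
Let $n \geq 4$ and $r \geq 4$. If all symplectic transformations in dimension $n-4$ over $\F$ are $r$-reflectional, then so are all those in dimension $n$.
\end{prop}

\begin{proof}
Let $u \in \Sp(s)$. We can assume that $u^2 \neq \id$. Take $P_1,P_2,x_1,x_2$ as in Lemma \ref{lemma:planes}, and set
$U:=P_1 \botoplus P_2$ and $W:=\Vect(x_1,x_2)$. By Lemma \ref{lemma:compression}, the compression $u'$ of $u$ to $U^\bot$ is symplectic.
So $u'=b'c'$, where $b'$ is $2$-reflectional and $c'$ is $(r-2)$-reflectional in the symplectic group of $U^\bot$.

If $x_2$ is an eigenvector of $u$, let $\alpha$ be its eigenvalue; otherwise let $\alpha:=1$.
As $\F$ is infinite, we can choose $\mu \in \F \setminus \{0,\pm 1,\pm \alpha\}$ such that $\mu^{-1}$ is not an eigenvalue of $c'$.
Set $\lambda:=\alpha\mu^{-1}$, so that $\lambda \notin \{0,1,-1\}$.

For $k=1,2$, there exists $b_k \in \SL(P_k)$ with eigenvalues $\lambda,\lambda^{-1}$ such that
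$$b_k(x_k)=\mu^{-1}u(x_k).$$
Indeed, if $x_k$ is not an eigenvector of $u$, we take the companion matrix of $(t-\lambda)(t-\lambda^{-1})$ in the basis $(x_k,\mu^{-1}u(x_k))$.
Otherwise $k=2$, the requirement reads $b_2(x_2)=\lambda x_2$, and a diagonal matrix will do.
By Lemma \ref{lemma:two}, $b_1 \botoplus b_2$ is $2$-reflectional, and hence so is
$$b:=b_1 \botoplus b_2 \botoplus b'.$$

Now set $c:=b^{-1}u$. By construction, $c_W=\mu \id$. For $z \in U^\bot$, Lemma \ref{lemma:compression} gives $u(z)=u'(z)+u(w)$ for some $w \in W$, whence
$c(z)=c'(z)+\mu w$. Since $W^\bot=W \oplus U^\bot$, the transformation induced by $c$ on $W^\bot/W$ is therefore isometric to $c'$, and $\mu^{-1}$ is not an eigenvalue of $c_{W^\bot}$.
By Lemma \ref{lemma:split}, $c$ is the orthogonal direct sum of a copy of $c'$ and of a $4$-dimensional transformation that is annihilated by $(t-\mu)(t-\mu^{-1})$.
The latter is $2$-reflectional by Lemma \ref{lemma:two}. As $r-2 \geq 2$, we find that $c$ is $(r-2)$-reflectional, and so $u=bc$ is $r$-reflectional.
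\end{proof}

The symplectic group in dimension $0$ is trivial. Hence Proposition \ref{prop:induction} with $r=4$ proves point (a) of Theorem \ref{theo:main}.
With $r=5$, it reduces point (b) to the case $n=6$.

\section{Dimension six}\label{section:six}

Throughout this section, $n=6$.

\subsection{Triangular families}

\begin{Def}
Let $u \in \Sp(s)$. A family $(x_1,\dots,x_m)$ of pairwise orthogonal vectors is \textbf{$u$-triangular} if the matrix
$\bigl(s(x_k,u(x_l))\bigr)_{1 \leq k,l \leq m}$ is upper-triangular and invertible.
\end{Def}

For such a family, $W:=\Vect(x_1,\dots,x_m)$ is totally singular of dimension $m$, and $s$ pairs it perfectly with $u(W)$.
So $W$ and $u(W)$ are transverse Lagrangians of the regular subspace $W \oplus u(W)$. In particular $m \leq 3$.

\begin{lemma}\label{lemma:short}
If $u \in \Sp(s)$ has no triangular family of length $3$, then $u$ is $5$-reflectional.
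\end{lemma}

\begin{proof}
Take a $u$-triangular family of maximal length (possibly empty), with span $W$. Set $U:=W \oplus u(W)$, so that $U^\bot \neq \{0\}$.
Any $z \in U^\bot$ with $Q_u(z) \neq 0$ could be appended to the family, so $Q_u$ vanishes on $U^\bot$.
By Lemma \ref{lemma:compression} and (B), the compression $u'$ of $u$ to $U^\bot$ is a symplectic involution.
By (C), and after replacing $u$ with $-u$ if necessary, $u'$ is the identity on some regular plane $H \subseteq U^\bot$.

By Lemma \ref{lemma:compression}, there is a linear map $d : H \to u(W)$ such that $u(y)=y+2d(y)$ for all $y \in H$.
Since $u(W)$ is totally singular and orthogonal to $H$, the map $y \mapsto y+d(y)$ preserves $s$. So its range $H'$ is a regular plane, and $H'$ is orthogonal to $d(H)$.
Let $i$ be the symplectic involution that equals $\id$ on $H'$ and $-\id$ on $(H')^\bot$. Then
$$\forall y \in H, \quad i(u(y))=i\bigl(y+d(y)\bigr)+i\bigl(d(y)\bigr)=y.$$
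Thus $iu=\id_H \botoplus v$ with $v$ symplectic in dimension $4$. By point (a) of Theorem \ref{theo:main}, $iu$ is $4$-reflectional, and the result follows.
\end{proof}

\begin{lemma}\label{lemma:model}
Let $\lambda \in \F \setminus \{0,1,-1\}$ and $\delta \in \F \setminus \{0\}$. There exist a $2$-reflectional $b \in \Sp(s)$ and a $b$-triangular family $(y_1,y_2,y_3)$ such that
$$Q_b(y_1)=\delta, \qquad Q_b(y_2)=1-\lambda^2, \qquad Q_b(y_3)=\lambda-\lambda^{-1}.$$
\end{lemma}

\begin{proof}
Split $V$ into three mutually orthogonal planes with bases $(e_k,f_k)$, where $s(e_k,f_k)=1$.
Let $b$ have the matrix $\operatorname{diag}(\lambda,\lambda^{-1})$ on each of the first two planes, and be the identity on the third.
It is $2$-reflectional by Lemma \ref{lemma:two}. The vectors $e:=e_2+e_3$ and $f:=f_2-f_3$ satisfy
$$s(e,f)=Q_b(e)=Q_b(f)=0, \qquad s(e,b(f))=\lambda^{-1}-1, \qquad s(f,b(e))=1-\lambda.$$
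Set
$$y_1:=e_1+\frac{\delta}{\lambda^{-1}-\lambda}\,f_1, \qquad y_2:=e+\lambda f, \qquad y_3:=e-f.$$
These vectors are pairwise orthogonal, $y_2$ and $y_3$ are orthogonal to $b(y_1)$, and
$s(y_3,b(y_2))=\lambda(\lambda^{-1}-1)-(1-\lambda)=0$. Expanding gives the three stated values of $Q_b$, all of which are non-zero.
\end{proof}

\subsection{Five involutions suffice}

\begin{prop}\label{prop:six}
In dimension $6$, every $u \in \Sp(s)$ is $5$-reflectional.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:short}, we can assume that there is a $u$-triangular family $(x_1,x_2,x_3)$. Fix $\lambda \in \F \setminus \{0,1,-1\}$ and set
$$a_2:=\frac{Q_u(x_2)}{1-\lambda^2}, \qquad a_3:=\frac{Q_u(x_3)}{\lambda-\lambda^{-1}}, \qquad a_1:=-\frac{1}{a_2a_3}\cdot$$
Rescaling $x_2$ and $x_3$ multiplies $a_2$ and $a_3$ by arbitrary non-zero squares. As $\F$ is infinite, we can first ensure that $a_2 \neq \pm 1$,
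and then that $a_1,a_2,a_3$ are distinct and different from $\pm 1$: once $a_2$ is fixed, this excludes only finitely many values of $a_3$.

Apply Lemma \ref{lemma:model} with $\delta:=Q_u(x_1)/a_1$. Set $\calL:=\Vect(x_1,x_2,x_3)$ and $\calM:=\Vect(y_1,y_2,y_3)$.
Both $(\calL,u(\calL))$ and $(\calM,b(\calM))$ are pairs of transverse Lagrangians. By (A), some $\varphi \in \Sp(s)$ takes each $y_k$ to $x_k$ and maps $b(\calM)$ onto $u(\calL)$.
Replacing $b$ with $\varphi b \varphi^{-1}$, we can therefore assume that $y_k=x_k$ for all $k$ and that $b(\calL)=u(\calL)$.

Then $c:=b^{-1}u$ stabilizes $\calL$. Let $C$ be the matrix of $c_\calL$ in $(x_1,x_2,x_3)$. From $u=bc$, we get
$$\bigl(s(x_k,u(x_l))\bigr)_{k,l}=\bigl(s(x_k,b(x_l))\bigr)_{k,l}\; C.$$
Hence $C$ is upper-triangular, with diagonal entries $Q_u(x_k)/Q_b(x_k)=a_k$.
By Lemma \ref{lemma:three}, $c$ is $3$-reflectional, and so $u=bc$ is $5$-reflectional.
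\end{proof}

Together with Proposition \ref{prop:induction}, this proves point (b) of Theorem \ref{theo:main}.

\section{An example that requires four involutions}\label{section:example}

In this last section, $\F$ can be any field of characteristic not $2$. For $v \in V$, define $N_v : x \mapsto s(v,x)\,v$.
The transvection $\id+N_v$ is symplectic. Note that $gN_vg^{-1}=N_{g(v)}$ for all $g \in \Sp(s)$, and that $N_vN_{v'}=0$ whenever $s(v,v')=0$.

\begin{prop}\label{prop:transvection}
If $v \neq 0$, then $\tau:=\id+N_v$ is not $3$-reflectional in $\Sp(s)$.
\end{prop}

\begin{proof}
Assume that $\tau=ijk$ for involutions $i,j,k$ of $\Sp(s)$. Then $w:=i\tau=jk$ satisfies $jwj=w^{-1}$.
Split $v=v_++v_-$ with $i(v_\pm)=\pm v_\pm$. By (C), $s(v_+,v_-)=0$. Hence $\tau$ fixes $v_+$ and $v_-$, so that $w(v_\pm)=\pm v_\pm$, and
$$w^2=(i\tau i)\,\tau=(\id+N_{v_+-v_-})(\id+N_{v_++v_-})=\id+2N,$$
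where $N:=N_{v_+}+N_{v_-}$. Since $N^2=0$, we have $w^{-2}=\id-2N$, and therefore
$$jNj=-N.$$

The non-zero vectors among $v_+,v_-$ are linearly independent, so $\im N=\Vect(v_+,v_-) \neq \{0\}$.
Now $j$ stabilizes $\im N$, and it stabilizes $\Ker(w \mp \id)$ because $jwj=w^{-1}$.
So it stabilizes their intersection $\F v_\pm$. Being an involution, $j$ takes each of $v_+,v_-$ to itself or to its opposite, whence
$$jNj=N_{j(v_+)}+N_{j(v_-)}=N.$$
Thus $N=0$, which is a contradiction.
\end{proof}

This proves point (c), and the proof of Theorem \ref{theo:main} is complete.

\end{document}
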